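\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{\bf The Extension of Mok's Theorem\\ without the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the Gu--Zhang
classification of compact K\"ahler manifolds with nonnegative
orthogonal holomorphic bisectional curvature. The metric is never
deformed, and neither the Frankel conjecture nor Mok's theorem is
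assumed.

\section{Introduction}

The Frankel conjecture, proved by Mori \cite{Mori} and by Siu--Yau
\cite{SY}, says that $\CP^n$ is the only compact complex manifold
carrying a K\"ahler metric of positive bisectional curvature. Mok
\cite{Mok} settled the nonnegative case, in which Hermitian symmetric
spaces appear. He deformed the metric by the K\"ahler--Ricci flow,
showed that the tangents to minimal rational curves are invariant
under the holonomy of the deformed metric, and applied Berger's
theorem. Gu \cite{Gu} later replaced the rational curves by the strong
maximum principle of Brendle--Schoen \cite{BS}. We are concerned with
the following weaker curvature condition, due to Cao and Hamilton.

\begin{definition}
A K\"ahler manifold has nonnegative orthogonal holomorphic bisectional
curvature, written $B^\perp\ge0$, if $R(X,\bar X,Y,\bar Y)\ge0$
whenever $X$ and $Y$ are orthogonal vectors of type $(1,0)$.
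\end{definition}

The condition is empty in dimension one. It allows the holomorphic
sectional curvature $H(X)=R(X,\bar X,X,\bar X)$, $|X|=1$, to be
negative, as on the product of a hyperbolic Riemann surface with a
sufficiently curved $\CP^n$. Building on work of Chen \cite{Chen} in
the positive case, Gu and Zhang \cite[Theorem 1.3]{GZ} obtained the
following classification.

\begin{theorem}\label{main}
Let $(M^n,h)$, $n\ge2$, be a compact K\"ahler manifold with
$B^\perp\ge0$. Then its universal cover is holomorphically isometric
to a product
$$F\times(M_1,h_1)\times\cdots\times(M_l,h_l)\times
(\CP^{n_1},\theta_1)\times\cdots\times(\CP^{n_r},\theta_r).$$
Here each $(M_i,h_i)$ is an irreducible compact Hermitian symmetric
space of rank $\ge2$ with a canonical metric, each $\theta_j$ is a
K\"ahler metric with $B^\perp\ge0$, and one of the following holds.

{\rm(1)} $F$ is the flat $\C^k$, $k\ge0$.

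{\rm(2)} $F$ is simply connected, and is either a Riemann surface or a
noncompact K\"ahler manifold of dimension $\ge2$ with $B^\perp\ge0$.
The minimum of $H$ on $F$ is a negative number $-\kappa$, and
$H\ge\kappa$ on all the other factors.
\end{theorem}

Wilking \cite{Wil} shortened the Ricci flow part of the proof, and
Feng--Liu--Wan \cite{FLW} treated the positive case by the method of
Siu--Yau. The simplest proof known to us combines these two papers. It
runs the flow, shows that $B^\perp\ge0$ is preserved, and uses the
strong maximum principle and Berger's theorem to reach $B^\perp>0$. It
then goes through the Siu--Yau argument, with the Sacks--Uhlenbeck
theory of harmonic spheres and the Kobayashi--Ochiai theorem.

Of these tools we keep only Berger's theorem. In place of the others
we use the existence of rational curves and the bend-and-break lemma,
in their textbook form. The proof rests on one observation. Along a
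rational curve $f$, every holomorphic covector field $\alpha$ is
parallel. If $V$ is an infinitesimal deformation of $f$, then
$\alpha(V)$ is constant, and so $\alpha(\nabla V)=0$. By a dimension
count, this says that $f$ can be moved in any direction while its
tangent vector stays parallel. Thus the holonomy invariance, for which
Mok used the flow, holds already for the given metric.

The plan of playing rational curves against holonomy is Mok's. Lemma
\ref{fano} is known \cite{GZ,CT}. The computation in Lemma
\ref{parallel} appears in \cite{FLW} for $B^\perp>0$, and the rank of
the tangent map is standard (see \cite{HM}). The final identification
with $\CP^n$ is Mori's argument, and the reduction to irreducible
manifolds follows \cite{GZ}. We include proofs of all these steps. As
far as we know, the horizontality statement in Lemma \ref{tangent} and
the proof of Proposition \ref{ample} are new.

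In Section 2 we classify the compact irreducible manifolds. In
Section 3 we deduce Theorem \ref{main}.

\section{Results on Irreducible Manifolds}

On any K\"ahler manifold with $B^\perp\ge0$ we have
\begin{equation}\label{HH}
H(X)+H(Y)\ge0\qquad\text{for orthonormal }X,Y.
\end{equation}
Indeed, the left side is the average over $\theta$ of the bisectional
curvature of the orthogonal pair $X+e^{i\theta}Y$, $X-e^{i\theta}Y$.

Throughout this section, $M$ is a compact, simply connected,
irreducible K\"ahler manifold of dimension $n\ge2$ with
$B^\perp\ge0$. We write $\omega$ for its K\"ahler form, and $T$ both
for its holomorphic tangent bundle and for the total space of that
bundle.

\begin{lemma}\label{fano}
We have $c_1(M)>0$. In particular $M$ is projective.
\end{lemma}

\begin{proof}
Let $\eta$ be a real harmonic $(1,1)$-form, with eigenvalues $a_i$ in
a unitary eigenbasis at each point. The Bochner formula \cite{BG}
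reads
$$\int_M\Big(|\nabla\eta|^2
+c\sum_{i<j}R_{i\bar ij\bar j}(a_i-a_j)^2\Big)=0,$$
with a constant $c>0$. So $\eta$ is parallel, and by irreducibility it
is a multiple of $\omega$. The Ricci form is therefore
$\lambda\omega+\sqrt{-1}\partial\bar\partial\varphi$ for some constant
$\lambda$. Taking the trace and using \eqref{HH},
$$n\lambda+\Delta\varphi=\sum_{i\ne j}R_{i\bar ij\bar j}
+\sum_iR_{i\bar ii\bar i}\ge0 .$$
Suppose $\lambda\le0$. Then $\varphi$ is constant, $\lambda=0$ and
$\Ric=0$. In every unitary basis the terms $R_{i\bar ij\bar j}$,
$i\neq j$, vanish, and then $R_{i\bar ii\bar i}=\Ric_{i\bar i}=0$. So
$M$ is flat, which is impossible. Hence $\lambda>0$.
\end{proof}

By a \emph{rational curve} we mean a nonconstant holomorphic map
$f:\CP^1\to M$. Its \emph{degree} is $\deg f^*T$. We write $z$ for the
affine coordinate on $\CP^1$ and $f'=df(\partial_z)$. We quote four
basic facts from \cite{Mori}; see also \cite[Chapter II]{Kol} and
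\cite[Chapters 2, 3]{Deb}. They hold on every projective manifold with
$c_1>0$, with no assumption on curvature.

\begin{itemize}
\item[(M1)] Rational curves exist. Let $d$ be their least degree, and
let $\cS$ be the space of all rational curves $f:\CP^1\to M$ of degree
$d$.

\item[(M2)] $\cS$ is a quasi-projective scheme. If $H^1(f^*T)=0$, then
$\cS$ is smooth at $f$ of dimension $n+d$, and $T_f\cS=H^0(f^*T)$.

\item[(M3)] (Bend and break.) The fibres of the map
$e:\cS\to M\times M$, $e(f)=(f(0),f(\infty))$, have dimension at most
one.

\item[(M4)] Let $G$ be the group of automorphisms of $\CP^1$ fixing
$0$. If $\cS_x=\{f\in\cS: f(0)=x\}$ is smooth, then it is a principal
$G$-bundle over a compact complex manifold.
\end{itemize}

\begin{lemma}\label{parallel}
If $f$ is a rational curve, then every holomorphic section $\alpha$ of
$f^*T^*$ is parallel.
\end{lemma}

\begin{proof}
Write $\alpha=\langle\,\cdot\,,Y\rangle$. The holomorphic $1$-form
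$\alpha(df)$ on $\CP^1$ vanishes, so $Y\perp f'$. Hence
$$\partial_z\partial_{\bar z}|\alpha|^2
=|\nabla_z\alpha|^2+R(f',\overline{f'},Y,\bar Y)\ge0 .$$
Thus $|\alpha|^2$ is subharmonic on $\CP^1$, so it is constant, and
$\nabla_z\alpha=0$.
\end{proof}

For $f\in\cS$ write $f^*T=\bigoplus\cO(a_i)$. A nonzero parallel
section has no zeros, so all $a_i\ge0$. By (M2), $\cS$ is smooth of
dimension $n+d$, and then (M3) gives $d\le n+1$. Put
$$q(f)=\#\{i:a_i=0\}=\dim H^0(f^*T^*).$$
For $a,b\in\CP^1$, possibly equal, let $E_f(a,b)\subset T_f\cS$ be the
space of sections vanishing on the divisor $a+b$. Then
\begin{equation}\label{dim}
\dim E_f(a,b)=\sum_i\max(a_i-1,0)=d-n+q(f)\ge1,
\end{equation}
where the inequality holds because $z^2f'\in E_f(0,0)$.

We now study the tangent map
$$\tau:\cS\to T,\qquad \tau(f)=f'(0).$$
The Levi-Civita connection splits the tangent space of $T$ at a vector
over $x\in M$ into a horizontal and a vertical copy of $T_x$.

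\begin{lemma}\label{tangent}
The differential $d\tau_f$ has kernel $E_f(0,0)$ and rank $2n-q(f)$.
Its image contains the horizontal space at $\tau(f)$.
\end{lemma}

\begin{proof}
Let $f_s$ be a deformation of $f$ with velocity $V\in H^0(f^*T)$. The
connection has no torsion, so $\nabla_s\partial_zf_s=\nabla_zV$. In
horizontal and vertical components, this says that
$$d\tau_f(V)=\big(V(0),\,\nabla_zV(0)\big).$$
So the kernel is $E_f(0,0)$, and the rank is $2n-q(f)$ by \eqref{dim}.

Let $x=f(0)$. The covectors $\alpha(0)$, $\alpha\in H^0(f^*T^*)$, have
a common kernel $P\subset T_x$ of dimension $n-q(f)$. Each $\alpha(V)$
is a holomorphic function on $\CP^1$, hence constant. Since $\alpha$
is parallel,
$$\alpha(\nabla_zV)=\partial_z\big(\alpha(V)\big)=0 .$$
Thus the image of $d\tau_f$ lies in $T_x\oplus P$. The two spaces have
the same dimension, so they are equal.
\end{proof}

The next lemma lets us ignore singular points when we integrate this
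statement.

\begin{lemma}\label{invariant}
Let $A\subset T$ be a closed irreducible subvariety. If the tangent
space of $A$ contains the horizontal space at a dense set of regular
points, then $A$ is invariant under parallel transport.
\end{lemma}

\begin{proof}
Let $\xi$ be the horizontal lift of a smooth real vector field on $M$,
and let $\Phi_t$ be its flow. By continuity, $\xi$ is tangent to $A$
at all regular points. Let $\beta$ be a compactly supported smooth
form on $T$ of degree $\dim_{\mathbb R}A$, and put
$\beta_t=\Phi_t^*\beta$. Then
$$\frac{d}{dt}\int_A\beta_t=\int_Ad(\iota_\xi\beta_t)
+\int_A\iota_\xi d\beta_t=0 .$$
The first integral vanishes by Stokes' theorem for analytic sets
\cite{Lel}. The second vanishes because $\xi$ is tangent to $A$ and
the degree of $d\beta_t$ exceeds $\dim_{\mathbb R}A$. So $\Phi_t$
preserves the current of integration over $A$, and hence its support
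$A$. Now $\Phi_t$ is parallel transport along integral curves, and
every piecewise regular path in $M$ is made of finitely many integral
arcs of vector fields.
\end{proof}

\begin{proposition}\label{ample}
If the holonomy group of $M$ is transitive on the unit sphere, then
$q(f)=0$ for every $f\in\cS$.
\end{proposition}

\begin{proof}
Suppose not, and let $Z$ be an irreducible component of the Zariski
closed set $\{q>0\}\subset\cS$. Let $q_0\ge1$ be the minimum of $q$ on
$Z$, and let $Z^\circ$ be the dense Zariski open set of regular points
of $Z$ where $q=q_0$. The group $\mathrm{Aut}(\CP^1)$ is connected, so
it preserves $Z$ and $Z^\circ$.

\medskip\noindent{\bf Claim.} \emph{For some $f\in Z^\circ$ we have
$T_fZ+E_f(0,0)=T_f\cS$.}\medskip

This is clear if $Z$ is a component of $\cS$, which by \eqref{dim} is
always the case when $d\le n$. So assume that $d=n+1$ and that $Z$ is
not a component. The sections $z^2f'$ span a line subbundle
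$L\subset T\cS$ contained in $\ker d\tau$. By Lemma \ref{tangent},
$\{q>0\}$ is the zero set of the determinant of the map induced by
$d\tau$ on $T\cS/L$, a map between bundles of rank $2n$. So $Z$ is a
hypersurface.

If the claim fails, then the hyperplane $T_fZ$ contains $E_f(0,0)$ for
every $f\in Z^\circ$. By reparametrization, it contains $E_f(a,a)$ for
every $a$. But any $V\in E_f(0,\infty)$ can be written as
$$V=\frac{(z+1)^2}{4z}\,V-\frac{(z-1)^2}{4z}\,V
\ \in\ E_f(-1,-1)+E_f(1,1).$$
Hence $T_fZ$ contains $E_f(0,\infty)=\ker de_f$, which has dimension
$1+q_0\ge2$ by \eqref{dim}. So $e|_{Z^\circ}$ has constant rank and
fibres of dimension at least two. This contradicts (M3) and proves the
claim.

\medskip
By the claim and Lemma \ref{tangent}, the rank of $\tau|_{Z^\circ}$
takes its largest possible value $2n-q_0$ at one point, and so on a
dense Zariski open set. On that set $d\tau_f(T_fZ)=d\tau_f(T_f\cS)$,
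and this space contains the horizontal space. Therefore the closure
$A$ of $\tau(Z)$ is an irreducible subvariety of $T$ of dimension
$2n-q_0$ which satisfies the hypothesis of Lemma \ref{invariant}. So
$A$ is invariant under parallel transport. Since $Z$ is preserved by
reparametrization, $A$ is a cone and contains a nonzero vector.
Transitivity of the holonomy now gives $A=T$, which contradicts
$\dim A<2n$.
\end{proof}

\begin{proposition}\label{irreducible}
Either $M$ is holomorphically isometric to an irreducible compact
Hermitian symmetric space of rank $\ge2$, or $M$ is biholomorphic to
$\CP^n$.
\end{proposition}

\begin{proof}
By the Berger--Simons theorem \cite{Ber,Sim}, a complete, simply
connected, irreducible Riemannian manifold whose holonomy group is not
transitive on the unit sphere is a symmetric space of rank $\ge2$. For
the K\"ahler manifold $M$ this is the first alternative. So assume
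that the holonomy is transitive. By Proposition \ref{ample},
\eqref{dim} and $d\le n+1$, we have $d=n+1$ and
$$f^*T=\cO(2)\oplus\cO(1)^{n-1}\qquad\text{for all }f\in\cS .$$
In particular the nonzero map $df:\cO(2)\to f^*T$ vanishes nowhere. We
finish as in \cite{Mori}.

By Lemma \ref{tangent}, $\tau$ is a submersion. Fix $x$ with
$\cS_x\ne\emptyset$. Then $\cS_x=\tau^{-1}(T_x)$ is smooth of
dimension $n+1$, and we replace it by one of its components. By (M4),
$K=\cS_x/G$ is a compact manifold of dimension $n-1$. The submersion
$\tau:\cS_x\to T_x\setminus\{0\}$ induces a local biholomorphism from
$K$ to the space $\CP^{n-1}$ of lines in $T_x$. This map is a
covering, so it identifies $K$ with $\CP^{n-1}$.

Consider the $\CP^1$-bundle $U=(\cS_x\times\CP^1)/G$ over $K$, its
section $\sigma=\{z=0\}$, and the map $u:U\to M$, $u[f,z]=f(z)$. Then
$u(\sigma)=x$, and $du$ identifies the normal bundle of $\sigma$ with
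the tautological bundle $\cO(-1)$. The group $G$ lifts to the group of
$2\times2$ invertible matrices fixing a nonzero vector. Hence $U$ is
the bundle of lines in an extension
$$0\to\cO\to W\to\cO(-1)\to0,$$
with $\sigma$ given by $\cO$; the quotient $W/\cO$ is the normal
bundle of $\sigma$. The extension splits because
$H^1(\CP^{n-1},\cO(1))=0$. So $U$ is the blow-up of $\CP^n$ at a point
$o$, with exceptional divisor $\sigma$, and $u$ descends to a
holomorphic map $\bar u:\CP^n\to M$.

The sections of $f^*T$ vanishing at $0$ generate $f^*T$ at every
$z\ne0$. So $\bar u$ is a local biholomorphism away from $o$. As
$n\ge2$, its Jacobian cannot vanish at $o$ alone. Thus $\bar u$ is a
covering of the simply connected manifold $M$, and hence a
biholomorphism.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let
$$\tilde M=\C^k\times N_1\times\cdots\times N_m$$
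be the de Rham decomposition of the universal cover. Each $N_j$ is a
complete, simply connected, irreducible, nonflat K\"ahler manifold
with $B^\perp\ge0$. If $N_j$ is compact, then it is one of the $M_i$
or $\CP^{n_j}$ allowed in the theorem. This follows from Proposition
\ref{irreducible} in dimension $\ge2$, and in dimension one $N_j$ is
$\CP^1$. It remains to see which factors are compact. On each factor,
$B^\perp\ge0$ gives
\begin{equation}\label{ric}
\Ric(X,\bar X)\ge H(X)\qquad\text{for }|X|=1 .
\end{equation}

\noindent{\bf Case 1.} \emph{$H\ge0$ on every $N_j$.}

By \eqref{ric}, $M$ has nonnegative Ricci curvature. Since $M$ is
compact, the Cheeger--Gromoll theorem \cite{CG} says that $\tilde M$
is the Riemannian product of a Euclidean space and a compact manifold.
So all the $N_j$ are compact, and (1) holds.

\medskip
\noindent{\bf Case 2.} \emph{$H$ is negative somewhere on some factor,
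say on $N_1$.}

Put $-\kappa=\inf_{N_1}H$. This is finite because $M$ is compact.
Apply \eqref{HH} to a vector tangent to $N_1$ and a vector tangent to
another factor. It gives $H\ge\kappa>0$ on every other factor. Hence
$k=0$, and $N_2,\dots,N_m$ are compact by \eqref{ric} and Myers'
theorem.

The infimum $-\kappa$ is attained. Indeed, since $M$ is compact, some
unit vector $X$ minimizes $H$ on $\tilde M$. Its component $X_1$ along
$N_1$ satisfies $-\kappa\ge H(X)\ge-\kappa|X_1|^4$, so $X=X_1$ and
$H(X)=-\kappa$.

If $N_1$ is a Riemann surface or is noncompact, then (2) holds with
$F=N_1$. Otherwise all the factors are compact, and (1) holds with
$k=0$.
\end{proof}

\begin{remark}
Chau and Tam \cite{CT} have shown, using Yau's solution of the Calabi
conjecture, that the factor $F$ in (2) is always a Riemann surface.
\end{remark}

\end{document}
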